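\documentclass[12pt]{iopart}
\usepackage{iopams}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\Enc}{\mathrm{Enc}}
\newcommand{\pf}{\noindent\emph{Proof.} }
\newcommand{\epf}{\hfill$\square$\medskip}
\begin{document}

\title[Optimal quantum private comparison]{Cryptanalysis and optimal improvement of quantum private comparison based on Bell entangled states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Liu, Liu, Zheng and Chen [arXiv:1405.6455] repaired a Bell-state protocol in which a third party (TP) helps two participants to test whether their $L$-bit secrets are equal. We observe that the repaired protocol still gives TP the bitwise difference of the secrets and lets him forge the result. We then construct a Bell-state protocol that is composably secure against any one malicious party and transmits $2L+o(L)$ particles, including all decoy photons and key distribution. We prove that every protocol with this security transmits at least $2L-o(L)$ qubits, and that quantum key distribution followed by a classical protocol needs $4L-o(L)$ key bits. The optimal asymptotic particle efficiency of composably secure private comparison is therefore exactly $1/2$.
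\end{abstract}

\maketitle

\section{Introduction}
Quantum cryptography has grown from the quantum key distribution (QKD) protocol of Bennett and Brassard \cite{BB84} to cover secret sharing, direct communication and joint computation on private data. In each case the aim is security that does not depend on the computing power of the attacker.

Secure multiparty computation (SMC) goes back to Yao's millionaire problem \cite{Yao}, whose simplest variant asks only whether two secrets are equal. Two parties cannot solve it on their own with unconditional security, even by quantum means \cite{Lo}. Three parties, of whom at most one cheats, can compute any function securely over private channels and a broadcast channel \cite{RB,CDN}, and this guarantee is composable against quantum attackers \cite{Unruh}. QKD supplies the private channels. The real question about quantum private comparison of equality (QPCE) with a third party (TP) is thus how much it must cost, and whether a dedicated quantum protocol can do better than QKD followed by classical SMC.

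QPCE was introduced by Yang and Wen \cite{YW}. Its usual figure of merit is the particle efficiency $\eta=L/q$, where $q$ particles are used to compare $L$-bit secrets. Liu, Wang and Cui \cite{LWC} gave a protocol based on entanglement swapping. Liu, Liu, Zheng and Chen \cite{LLZC} broke it and proposed a repair with $\eta=2/9$, which we call the LLZC protocol. Later protocols report efficiencies of up to $100\%$ by counting only the message-carrying particles \cite{HW}. Security in this literature is generally argued against a list of attacks, and many protocols have later been broken \cite{Ji}. To prevent a false announcement by TP, Hung et al.\ \cite{Hung} add a second third party. The closest protocol with a full proof is that of Kawachi and Nishimura \cite{KN}, recently extended to more players \cite{Nishimura}. It sends $L$ qubits to a referee, but its senders are honest, and their shared entanglement and randomness are free. Lower bounds are known for classical SMC \cite{DPP,DLN} and, up to constant factors and for other functions, for quantum SMC \cite{HPY}. To our knowledge the optimal cost of QPCE against a cheating party has not been determined.

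We determine it here. We give a protocol with $q=2L+o(L)$ that is composably secure against a malicious Alice, Bob or TP (Theorem 1). We prove that the constant $2$ cannot be lowered, whatever states and however many rounds are used, and that QKD followed by classical SMC cannot get below $4$ (Theorem 2).

Sect.~2 recalls the LLZC protocol. Sect.~3 describes its remaining loophole, presents our protocol, and proves its security and optimality. Sect.~4 discusses the scope of the results.

\section{Review of the LLZC Protocol}
Alice, Bob and TP are denoted by $A$, $B$ and $C$. Alice holds $X\in\{0,1\}^L$ and Bob holds $Y\in\{0,1\}^L$. Logarithms are to base $2$.

\textbf{Prerequisite.} The Bell states $|\Phi^+\rangle,|\Phi^-\rangle,|\Psi^+\rangle,|\Psi^-\rangle$ are written $|\beta_k\rangle$, with labels $k=k^0k^1=00,01,10,11$. If both particles are measured in the $\sigma_z$ basis, the outcomes have parity $k^0$. In the $\sigma_x$ basis they have parity $k^1$.

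\textbf{Step 1.} The secrets are cut into two-bit groups $X_j$, $Y_j$. For each $j$ the three parties prepare pairs $A_1A_2$, $B_1B_2$, $C_1C_2$ in $|\Phi^+\rangle$.

\textbf{Step 2.} Particle $C_2$ goes to Alice, $A_2$ goes through TP to Bob, and $B_2$ goes to TP. Decoy photons protect all three sequences. Alice reveals her decoys only after they reach Bob, which is the repair made in \cite{LLZC}.

\textbf{Step 3.} Bell measurements on $A_1C_2$, $B_1A_2$ and $C_1B_2$ give Alice, Bob and TP the labels $R^A_j$, $R^B_j$ and $R^C_j$.

\textbf{Step 4.} Alice and Bob give TP the values $R_j=R^A_j\oplus X_j\oplus R^B_j\oplus Y_j$. TP announces the total Hamming weight $R$ of the strings $R_j\oplus R^C_j$. The secrets are declared equal if $R=0$.

\section{TP's Difference Attack and the Improvement}
\subsection{TP's Difference Attack on the LLZC Protocol}
The operators $\sigma_z^{\otimes6}$ and $\sigma_x^{\otimes6}$ have the value $+1$ on the three initial pairs and commute with the three Bell measurements. Hence $R^A_j\oplus R^B_j\oplus R^C_j=00$, and
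\begin{equation}
R_j\oplus R^C_j=X_j\oplus Y_j .
\end{equation}
TP therefore learns $X\oplus Y$ without deviating from the protocol, so whatever he knows about one secret transfers to the other. Moreover, $R$ tells everyone the Hamming distance between the secrets, and TP can announce any $R$ he likes. No eavesdropper check detects these defects.

To exclude all such loopholes at once, we use composable security \cite{Unruh,PR}. The parties proceed in a bounded number of synchronous rounds. They have an authenticated public broadcast channel, whose use is free, and noiseless but insecure quantum channels. They share no other resources. The cost $q$ is the number of qubits transmitted, so a particle is counted once for each hop it makes. At most one party, fixed in advance, is corrupt.

The attacker is a computationally unbounded quantum \emph{environment}. It chooses the honest inputs, acts for the corrupt party, controls all quantum channels, reads the public channel and receives the honest outputs. In the \emph{ideal world} its messages go to a simulator, and the comparison is made by a trusted box. The box accepts one classical string for each participant, the string of a corrupt participant being submitted by the simulator. The simulator learns when an honest input is entered, but not its value. Once both strings are in, the simulator learns the bit $[X=Y]$ and may have it delivered to the honest parties. At any time it may instead make them all abort. Throughout, distance means trace distance $\frac12\|\cdot\|_1$.

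\begin{definition}
A QPCE protocol is $\varepsilon$-secure if the following hold.

(i) If all parties are honest and the channels are undisturbed, then for all inputs the parties output $[X=Y]$ with probability at least $1-\varepsilon$.

(ii) For each choice of at most one corrupt party there is a simulator such that, for every environment, its final states in the real and ideal worlds are within distance $\varepsilon$.
\end{definition}

\subsection{The Improvement}
In our protocol each participant prepares Bell states and gives away both halves, one to each of the other parties. The labels are hidden from either receiver but are fixed by the two receivers together. They thus commit the sender to a secret at a price of one qubit per bit. The parties then compare short fingerprints of the committed secrets.

The ingredients have earlier sources. Sharing two bits between the halves of a Bell state appears in \cite{Gottesman}, and spot-checking a committed codeword is standard in classical commitments \cite{Cascudo}. Repairing a slightly leaked pad with a short key is in the spirit of \cite{FS}, and our analysis of the decoys follows the sampling method of \cite{BF}. We use the following published results, where $s\le L$ is a security parameter.

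\textbf{Fact 1} \cite{TL,PR}. On a noiseless insecure channel, BB84 with $O(\kappa+s)$ photons either aborts publicly or yields a $\kappa$-bit key, with composable error $2^{-s}$. Without tampering it aborts with probability at most $2^{-s}$.

\textbf{Fact 2} \cite{RB,CDN,Unruh}. Three parties with private channels and broadcast can evaluate a Boolean circuit of size $g$ with composable error $2^{-s}$ against one malicious party, which may be quantum, by exchanging $\mathrm{poly}(g,s)$ classical bits. Errors add when composable protocols are combined.

\textbf{Fact 3} (leftover hashing \cite{Renner}). Let $Z$ be classical, and let the subnormalized state $\rho_{ZW}$ satisfy $\rho_{ZW}\le2^{-\lambda}I_Z\otimes\sigma_W$ with $\tr\sigma\le1$. Let $f$ be drawn from a two-universal family with $d$-bit outputs. Then replacing $f(Z)$ by an independent uniform string moves the state of $(f,f(Z),W)$ by at most $2^{(d-\lambda)/2}$.

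\textbf{Fact 4} (gentle measurement \cite{Wilde}). For a projector $\Pi$ and a subnormalized state $\rho$, the distance between $\rho$ and $\Pi\rho\Pi$ is at most $\sqrt{\tr\rho(I-\Pi)}$.

\medskip
\textbf{Prerequisite.} Fix a code $\Enc:\{0,1\}^L\to\{0,1\}^{2n}$ of minimum distance at least $4s$. A shortened BCH code achieves $2n=L+O(s\log L)$. Put
\begin{eqnarray}
m=\lceil\sqrt{ns\log n}\,\rceil,\qquad N=n+m,\qquad w=\lceil4sN/m\rceil,\nonumber\\
\ell=s+\lceil\log n\rceil,\qquad t=\lceil w\log(3n+1)\rceil+\ell+2s.
\end{eqnarray}
A \emph{seed} is a uniform string of $s\lceil\log n\rceil+\ell$ bits. Its first part defines $s$-wise independent uniform bits $\theta_1,\dots,\theta_n$: take one bit from each of $n$ values of a random polynomial of degree less than $s$ over $\mathbb{F}_{2^{\lceil\log n\rceil}}$. Its second part is an element $\alpha\in\mathbb{F}_{2^\ell}$. For $o\in\{0,1\}^n$ and $z=(z_1^0z_1^1,\dots,z_n^0z_n^1)\in\{0,1\}^{2n}$, define
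\begin{equation}
h(o)=\sum_{i=1}^n o_i\alpha^{i-1},\qquad F(z)=h(z_1^{\theta_1},\dots,z_n^{\theta_n}).
\end{equation}
Both maps are linear over $\mathbb{F}_2$. We call $F(z)$ the fingerprint of $z$.

Write $X_A=X$ and $X_B=Y$. Steps that mention $D$ are carried out for both senders $D\in\{A,B\}$. The two parties other than $D$ are its \emph{receivers}, denoted by $P$ and $P'$. A missing or malformed public message in Steps $1^*$--$3^*$ causes an abort.

\textbf{Step $0^*$.} Using Fact 1, $D$ establishes a $t$-bit key $r_{DP}$ with each receiver $P$. This gives four independent keys $r_{AB},r_{AC},r_{BA},r_{BC}$. Each pair of parties also establishes one-time pads for the private messages of Steps $4^*$ and $6^*$.

\textbf{Step $1^*$.} $D$ chooses a uniform $k_D\in\{0,1\}^{2n}$ and prepares $n$ Bell states with these labels. The first particles form a sequence for one receiver, and the second particles form a sequence for the other. Into each sequence $D$ inserts $m$ decoy photons at uniformly random positions, each uniform in $\{|0\rangle,|1\rangle,|+\rangle,|-\rangle\}$. Then $D$ sends both sequences.

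\textbf{Step $2^*$.} After all receivers have confirmed receipt, $D$ publishes the positions and states of the decoys. Each receiver measures them in the stated bases and announces whether all outcomes are right. If not, the protocol aborts.

\textbf{Step $3^*$.} $D$ chooses a uniform binary $2n\times t$ matrix $G_D$ and publishes it together with
\begin{equation}\label{eq:c}
c_D=\Enc(X_D)\oplus k_D\oplus G_D(r_{DP}\oplus r_{DP'}).
\end{equation}

\textbf{Step $4^*$.} Using Fact 2, the parties compute the XOR of three random strings, one from each party. The result is the seed.

\textbf{Step $5^*$.} Each receiver $P$ measures the $i$th remaining particle from $D$ in the $\sigma_z$ basis if $\theta_i=0$, and in the $\sigma_x$ basis if $\theta_i=1$. Call the outcomes $o_{DP}$. The receiver and the sender privately compute, respectively,
\begin{equation}\label{eq:uv}
v_{DP}=h(o_{DP})\oplus F(G_Dr_{DP}),\qquad u_D=F(\Enc(X_D)).
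\end{equation}

\textbf{Step $6^*$.} Using Fact 2, the parties evaluate a circuit of size $O(\ell)$ on these private values. For $D=A$ and $D=B$ it tests whether
\begin{equation}\label{eq:test}
v_{DP}\oplus v_{DP'}=u_D\oplus F(c_D).
\end{equation}
If either test fails, it outputs ``abort''. Otherwise it outputs $[u_A=u_B]$.

\begin{theorem}
This protocol is $O(2^{-s})$-secure. It transmits
\begin{equation}\label{eq:cost}
q=2L+O(\sqrt{sL\log L})+\mathrm{poly}(s,\log L)
\end{equation}
qubits, and this is also the number of particles it generates.
\end{theorem}

\subsection{Security of the Improvement}
By Facts 1 and 2 we may treat the keys and the two circuit evaluations as ideal, at the cost of an error $O(2^{-s})$. Keys held by the corrupt party are then known to the simulator, as are that party's inputs to the circuits. The seed is uniform and independent of everything before Step $4^*$. We may therefore imagine that it is drawn at the start and kept hidden until that step.

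\begin{lemma}
If $z,z'\in\{0,1\}^{2n}$ differ in at least $2s$ positions, then $F(z)=F(z')$ with probability at most $2\cdot2^{-s}$ over the seed.
\end{lemma}

\pf At least $s$ of the $n$ bit pairs of $z\oplus z'$ are nonzero. Fix $s$ of them. Their bits $\theta_i$ are independent, so $\theta$ selects only zeros with probability at most $2^{-s}$. Otherwise $F(z\oplus z')$ is a nonzero polynomial in $\alpha$ of degree less than $n$. It vanishes with probability at most $n2^{-\ell}\le2^{-s}$. \epf

Now let $D$ be an honest sender and $P$ an honest receiver of $D$. The other receiver $P'$ may be corrupt. By (\ref{eq:c}), (\ref{eq:uv}) and linearity, the test (\ref{eq:test}) for $D$ is equivalent to
\begin{equation}\label{eq:tau}
v_{DP'}\oplus F(G_Dr_{DP'})=\tau_D,\qquad\mbox{where}\quad\tau_D=h(o_{DP})\oplus F(k_D).
\end{equation}
This form involves neither $X_D$ nor $r_{DP}$. Nobody touches the particles stored by $P$ between Steps $2^*$ and $5^*$, so we may imagine that $P$ measures them at the end of Step $2^*$. Let $W_0$ comprise everything that exists at that moment except $k_D$, $r_{DP}$, these particles and their outcomes $o_{DP}$. In particular, $W_0$ contains the environment, the inputs, the seed and everything held by $P'$. Put $W=(W_0,\tau_D)$.

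\begin{lemma}
Consider the subnormalized state of $(G_D,\,k_D\oplus G_Dr_{DP},\,W)$ on the event that Step $2^*$ is passed. Replacing the middle entry by an independent uniform string moves this state by at most $3\cdot2^{-s}$.
\end{lemma}

\pf We first give an equivalent description of $D$. She prepares $n+N$ pairs in $|\Phi^+\rangle$. She sends halves of the first $n$ pairs to $P'$, with the usual decoys, and halves of the other $N$ pairs to $P$. After $P$ confirms receipt, she chooses $m$ of the $N$ positions and measures her halves there in random bases, which creates the decoys. She is left with two registers of $n$ qubits: $D_1$, from the pairs for $P'$, and $D_2$, from the pairs for $P$. At the end of Step $2^*$ she measures $D_1D_2$ pairwise in the Bell basis and calls the result $k_D$. Her measurements commute with everything done to the transmitted particles. Had she made them first, they would have prepared exactly the states of Step $1^*$. The two descriptions therefore give the same state.

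Let $\rho$ be the subnormalized state on passing Step $2^*$, before the Bell measurement and before $P$ measures his $n$ remaining particles. These particles form $n$ pairs with $D_2$. Let $\Pi$ project onto the span of the Bell products $|\beta_j\rangle$ of these pairs with at most $w$ nonzero labels. There are $J\le(3n+1)^w$ such products.

The operator for passing one decoy test is $(I+\sigma_z\otimes\sigma_z)/2$ or $(I+\sigma_x\otimes\sigma_x)/2$. These operators and $\Pi$ are diagonal in the Bell basis. To bound $\tr\rho(I-\Pi)$ we may therefore assume that all $N$ pairs have definite labels, fixed before the positions and bases are chosen. A nonzero label passes a test with probability at most $1/2$. By Maclaurin's inequality, the average product of $m$ out of $N$ nonnegative numbers is at most the $m$th power of their mean. Applying this to strings with more than $w$ nonzero labels gives
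\begin{equation}
\tr\rho(I-\Pi)\le\exp(-wm/2N)\le2^{-2s}.
\end{equation}
By Fact 4, $\tilde\rho=\Pi\rho\Pi$ is within $2^{-s}$ of $\rho$.

The pinching inequality gives $\tilde\rho\le J\sum_j|\beta_j\rangle\langle\beta_j|\otimes\rho_j$, where $\rho_j=\langle\beta_j|\rho|\beta_j\rangle$ acts on $D_1W_0$. Tracing out the particles of $P$ yields
\begin{equation}
\tilde\rho_{D_2D_1W_0}\le J2^{-n}I_{D_2}\otimes\sigma_{D_1W_0},\qquad\sigma=\sum_j\rho_j,\quad\tr\sigma\le1.
\end{equation}
Every Bell product $|\beta_k\rangle$ on $D_1D_2$ satisfies $\langle\beta_k|I\otimes\sigma|\beta_k\rangle=2^{-n}\sigma_{W_0}$. After the Bell measurement we thus have $\tilde\rho_{k_DW_0}\le J2^{-2n}I\otimes\sigma_{W_0}$.

The measurement by $P$ does not change this marginal. Since $\tau_D$ is classical, $\tilde\rho_{k_DW}\le\tilde\rho_{k_DW_0}\otimes I_{\tau_D}$. The key $r_{DP}$ is uniform and independent of $k_D$ and $W$. With $\sigma'_W=\sigma_{W_0}\otimes2^{-\ell}I_{\tau_D}$ we obtain
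\begin{equation}
\tilde\rho_{k_Dr_{DP}W}\le J2^{\ell-2n-t}\,I\otimes\sigma'_W\le2^{-2n-2s}\,I\otimes\sigma'_W .
\end{equation}
The maps $(k,r)\mapsto k\oplus Gr$ form a two-universal family. Indeed, distinct arguments with the same $r$ never collide, and arguments with different $r$ collide with probability $2^{-2n}$. Fact 3 therefore gives the distance $2^{-s}$ for $\tilde\rho$. Passing from $\rho$ to $\tilde\rho$ and back adds $2\cdot2^{-s}$. \epf

\noindent\emph{Proof of Theorem 1.} In an undisturbed honest run Step $2^*$ is passed, and $h(o_{DP}\oplus o_{DP'})=F(k_D)$. So both tests (\ref{eq:test}) succeed, and condition (i) follows from Lemma 1. For condition (ii) we change the real experiment in stages until it uses the honest inputs only through the trusted box.

\emph{Case 1: TP is corrupt, or nobody is.} First replace the result $[u_A=u_B]$ by $[X=Y]$. The inputs are fixed before the seed is revealed, so this costs at most $2\cdot2^{-s}$ by Lemma 1.

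For each $D$ let $P$ be the other participant, and evaluate the test in the form (\ref{eq:tau}). Everything after Step $2^*$ is then an operation on the triple in Lemma 2. We may therefore replace $c_A$, and then $c_B$, by a uniform string, at a cost of $3\cdot2^{-s}$ each.

The inputs now enter only through $[X=Y]$. The simulator runs this last experiment, takes that bit from the box, and orders an abort whenever the experiment aborts. Its error is at most $8\cdot2^{-s}$.

\emph{Case 2: Bob is corrupt.} The case of Alice is symmetric. The particles that Alice and TP hold from Bob may be in any state. However, their outcomes enter the experiment only through $o_{BA}\oplus o_{BC}$, inside the ideal circuit, and the particles are never used again. Nothing changes for the environment if we instead measure these $n$ pairs in the Bell basis at the end of Step $2^*$, and read the parities from the resulting labels $k^*$. Put
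\begin{equation}
z^*=c_B\oplus k^*\oplus G_B(r_{BA}\oplus r_{BC}).
\end{equation}
The test for $D=B$ now says that Bob's circuit input $u_B$ equals $F(z^*)$. So the result, if there is no abort, is $[F(\Enc(X))=F(z^*)]$.

Let $\Enc(y_0)$ be a codeword nearest to $z^*$. Define $Y^*=y_0$ if $F(\Enc(y_0))=F(z^*)$, and let $Y^*$ be a fresh uniform string otherwise. Replace the result by $[X=Y^*]$. To bound the cost, note that a fresh string equals $X$ with probability $2^{-L}$. Apart from that event, the two results agree whenever $X=y_0$, and the new result is $0$ whenever $X\ne y_0$. In the latter case $\Enc(X)$ differs from $z^*$ in at least $2s$ positions. Since $(X,z^*)$ is independent of the seed, Lemma 1 shows that the old result is also $0$, except with probability $2\cdot2^{-s}$.

Finally apply Lemma 2 with $D=A$ and $P=C$ to replace $c_A$ by a uniform string, evaluating Alice's test by (\ref{eq:tau}). Now $X$ enters only through $[X=Y^*]$. The simulator runs this experiment, playing both Alice and TP, and submits $Y^*$ to the box. Its error is at most $5\cdot2^{-s}+2^{-L}\le6\cdot2^{-s}$.

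It remains to count particles. Step $1^*$ uses $4n+4m$ of them, and Step $0^*$ uses $O(t)+\mathrm{poly}(s,\log L)$. Each is sent once. Since $4n=2L+O(s\log L)$, and both $m$ and $t$ are $O(\sqrt{sL\log L}+s\log L)$, we obtain (\ref{eq:cost}). \epf

\subsection{Optimality of the Particle Efficiency}
Consider now an arbitrary protocol on finite-dimensional systems. Let $q_A$, $q_B$, $q_C$ be the numbers of qubits that each party sends or receives, so that $q=(q_A+q_B+q_C)/2$. The schedule of transmissions may depend on earlier public messages. In that case these numbers denote expectations in an honest run on independent uniform inputs.

\begin{theorem}
Put $\delta=2\varepsilon+2\sqrt{2\varepsilon}+2^{-L}$ and $\mu=2\delta L+2$.

(a) Every $\varepsilon$-secure QPCE protocol satisfies
\begin{equation}\label{eq:lower}
q_A,\,q_B\ge\frac32L-4\mu,\qquad q_C\ge L-4\mu,\qquad q\ge2L-6\mu .
\end{equation}
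This remains true if the parties also use private classical bits, pre-shared pairwise key bits or pre-shared Bell pairs, each counted as one transmitted qubit.

(b) If an $\varepsilon$-secure protocol is classical and uses only the public channel and independent uniform pairwise keys, then these keys have total length at least $4L-8\mu$.
\end{theorem}

The bounds of \cite{DPP,DLN,HPY} use the fact that an input is hidden from one party but determined by two. For equality with a small error, correctness does not force the input to be determined, since fingerprints suffice. We derive this property from the simulator's need to extract an input, as in the impossibility results of \cite{CKL}, and we apply it to an input in superposition, as in \cite{BCS}. We need one more published result. Below, $S$ denotes von Neumann entropy.

\textbf{Fact 5} \cite{Winter}. If two states of $UV$ are within distance $\delta\le1$, their conditional entropies $S(U|V)$ differ by at most $2\delta\log\dim U+2$. For an $L$-qubit register $U$ this bound is $\mu$.

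\medskip
\noindent\emph{Proof of Theorem 2.} We may assume $\delta\le1$, since otherwise the bounds are trivial. Purify the parties: each replaces its local operations by isometries and keeps all ancillas, and only public messages are measured. From the outside a purified party behaves exactly like an honest one. Run the protocol on independent uniform $X$ and $Y$. Let $\omega$ be the final state of the classical registers $X$, $Y$, the public transcript $T$, and the three laboratories $A$, $B$, $C$. Given $X$, $Y$ and $T$, the state of $ABC$ is pure. Entropies refer to $\omega$ unless marked otherwise.

The environments used below never interfere with a channel, so the argument also covers private channels. A private bit is a qubit of which the sender keeps a copy in the $\sigma_z$ basis. A Bell pair is shared by sending one qubit. A key bit is a pair $|\Phi^+\rangle$ that both holders copy in the $\sigma_z$ basis, which looks like a classical key to either of them. This accounts for the additional resources in (a).

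\emph{One party knows almost nothing.} Let the environment corrupt Alice and run her purified program. In the ideal world the string submitted for her is independent of $Y$, so the box returns $1$ with probability at most $2^{-L}$. If the box always returned $0$, then $Y$ would be uniform and independent of $XAT$. Hence $\omega_{XYAT}$ is within $\varepsilon+2^{-L}\le\delta$ of a state with that property. The same reasoning applies to Bob. It also applies to TP, for whom the box returns $1$ with probability $2^{-L}$. By Fact 5,
\begin{equation}\label{eq:priv}
S(Y|XAT),\ S(X|YBT),\ S(X|YCT),\ S(Y|XCT)\ \ge\ L-\mu .
\end{equation}

\emph{Two parties together hold the remaining input.} We claim that
\begin{equation}\label{eq:ext}
S(Y|XACT)\le\mu,\qquad S(X|YBCT)\le\mu .
\end{equation}
By symmetry it suffices to prove the first inequality. Let the environment corrupt Bob, give Alice a uniform $X$, and prepare $2^{-L/2}\sum_y|y\rangle|y\rangle$. It keeps the first register, called $Y$, untouched, and runs the purified Bob with the second register as input. Let $\psi$ be the final real state of $XYTABC$. If $\Delta$ denotes measurement of $Y$ in the computational basis, then $\omega=\Delta(\psi)$. Let $\psi'$ be the final ideal state of $XYTB$, extended by a classical register $Y^*$ that records the string submitted to the box, if any.

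Measuring $Y$ in $\psi'$ gives $Y=Y^*$ with probability at least $1-2\varepsilon$. To see this, note that $Y$ may as well be measured at the start. The joint distribution of $Y$ and $Y^*$ does not depend on how Alice's input is chosen, because the simulator learns nothing about that input before it submits. We may thus compute the probability for the environment that sets $X=Y$. There the real Alice outputs $1$ with probability at least $1-\varepsilon$. So the ideal Alice outputs $1$ with probability at least $1-2\varepsilon$, and this requires $Y^*=Y$.

Apply Fact 4 to $\psi'$ and the projector $\sum_y|y\rangle\langle y|_Y\otimes|y\rangle\langle y|_{Y^*}$, and trace out $Y^*$. The result is an operator that is invariant under $\Delta$ and lies within $\varepsilon+\sqrt{2\varepsilon}$ of $\psi_{XYTB}$. As $\Delta$ does not increase distances, this operator is equally close to $\omega_{XYTB}$. Hence $\psi_{XYTB}$ and $\omega_{XYTB}$ are within $\delta$ of each other.

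Given $X$ and $T$, the state $\psi$ is pure on $YABC$, so $S(AC|XT)=S(YB|XT)_\psi$. Given $X$, $Y$ and $T$, the state $\omega$ is pure on $ABC$, so $S(YAC|XT)=S(YB|XT)$. We subtract the first identity from the second and use $\psi_{XTB}=\omega_{XTB}$. This gives a standard relation between decoherence and information \cite{Coles},
\begin{equation}
S(Y|XACT)=S(Y|XBT)_\omega-S(Y|XBT)_\psi .
\end{equation}
The right-hand side is at most $\mu$ by Fact 5, which proves (\ref{eq:ext}).

\emph{Entanglement must remain at the end.} Put $e_A=S(A|XYT)$, and define $e_B$ and $e_C$ likewise. Purity gives $S(BC|XYT)=e_A$ and $e_C\le e_A+e_B$. By (\ref{eq:priv}) we have $S(X|YT)\ge L-\mu$. Together with (\ref{eq:ext}) this yields
\begin{equation}\label{eq:big}
S(BC|YT)=e_A+I(X:BC|YT)\ge e_A+L-2\mu .
\end{equation}
On the other hand, subadditivity and (\ref{eq:priv}) give
\begin{eqnarray}
S(BC|YT)&\le e_B+I(X:B|YT)+e_C+I(X:C|YT)\nonumber\\
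&\le e_B+e_C+2\mu .
\end{eqnarray}
We combine these two bounds, and then exchange the roles of Alice and Bob:
\begin{equation}\label{eq:two}
e_B+e_C\ge e_A+L-4\mu,\qquad e_A+e_C\ge e_B+L-4\mu .
\end{equation}
Adding the inequalities (\ref{eq:two}) bounds $e_C$. Substituting $e_C\le e_A+e_B$ into each of them bounds $e_B$ and $e_A$. The result is
\begin{equation}\label{eq:e}
e_C\ge L-4\mu,\qquad e_A,\,e_B\ge L/2-2\mu .
\end{equation}

\emph{Entanglement costs transmissions.} Imagine that Alice's laboratory also holds a purification of her random input. This does not change the state of $YTBC$. Given $Y$ and the current transcript, the global state is then pure at every moment, and $S(BC|YT)$ is its average entanglement entropy between Alice and the others. This quantity starts at zero and is unchanged by local isometries. A public message does not increase it, by concavity of the entropy of the side that did not speak. A qubit sent to or from Alice increases it by at most one. Hence $q_A\ge S(BC|YT)$. In the same way $q_B\ge S(AC|XT)$ and $q_C\ge e_C$. With (\ref{eq:big}), its mirror image and (\ref{eq:e}), this proves the bounds on $q_A$, $q_B$ and $q_C$. Half of their sum gives $q\ge2L-6\mu$, and (a) follows.

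\emph{Classical protocols.} Let the keys be $K_{AB}$, $K_{AC}$, $K_{BC}$. Bob's messages depend only on $Y$, his two keys, his private coins and the earlier transcript. Given $K_{AB}$, $K_{BC}$ and $T$, the state of $XAC$ is therefore independent of $Y$. So (\ref{eq:ext}) implies $S(Y|K_{AB}K_{BC}T)\le\mu$, and symmetrically $S(X|K_{AB}K_{AC}T)\le\mu$. Each party's keys can be read from its laboratory, so (\ref{eq:priv}) gives
\begin{eqnarray}
S(K_{BC})\ge I(Y:K_{BC}|K_{AB}T)\ge L-2\mu,\nonumber\\
S(K_{AC})\ge I(X:K_{AC}|K_{AB}T)\ge L-2\mu,\\
S(K_{AB})\ge I(XY:K_{AB}|K_{AC}K_{BC}T)\ge2L-4\mu.\nonumber
\end{eqnarray}
The sum of these three inequalities proves (b). \epf

Take $s=\lceil\log^2L\rceil$ in Theorem 1. The error then vanishes faster than any inverse power of $L$, and $\eta\to1/2$. Conversely, $\mu=o(L)$ for every family of protocols with $\varepsilon\to0$, so Theorem 2 gives $\limsup\eta\le1/2$. Our protocol has $q_A,q_B=3L/2+o(L)$ and $q_C=L+o(L)$. It therefore minimizes the load on all three parties at once.

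\section{Discussion and Conclusion}
An efficiency figure is meaningful only together with a security requirement. If all parties follow the protocol and are merely curious, Steps $1^*$--$3^*$ and the tests can be dropped. The fingerprints $u_A$ and $u_B$ are then compared with $\mathrm{poly}(s,\log L)$ particles, so $\eta$ is unbounded. This is the familiar saving from hashing, and it shows that $100\%$ is no natural limit in that setting. Under Definition 1 the limit is $1/2$. Any family of protocols that reports a larger asymptotic value either fails this definition or leaves some transmissions or shared keys uncounted.

For comparison, the LLZC protocol generates $4.5L$ particles, or $3L$ without its decoys, and reveals $X\oplus Y$. The protocol of \cite{KN} costs about $5L/2$ once its shared Bell pairs and secret multiplier are counted, and it assumes honest senders. Ours costs $2L+o(L)$ and tolerates arbitrary cheating by any one party. It needs only Bell states, decoy photons and single-particle measurements, and each particle makes one hop.

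The results have limits. They are asymptotic, and the lower-order terms in (\ref{eq:cost}) dominate for short secrets. Our protocol has an error $O(2^{-s})$, whereas those of \cite{LLZC,KN} are exact in honest runs. It assumes noiseless channels, and the receivers must store their particles until the seed is known. The optimal cost over noisy channels, and with more than two participants, is left open.

In conclusion, the LLZC protocol still leaks the difference of the secrets to TP, and this leak can be closed together with every other attack by a single party. Two transmitted qubits per compared bit are asymptotically necessary and sufficient for doing so. This is half the least possible cost of QKD followed by classical computation.

\section*{References}
\begin{thebibliography}{28}
\bibitem{BB84} Bennett C H and Brassard G 1984 \emph{Proc. IEEE Int. Conf. on Computers, Systems and Signal Processing} 175--9
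\bibitem{Yao} Yao A C 1982 \emph{Proc. 23rd Annual Symp. on Foundations of Computer Science} 160--4
\bibitem{Lo} Lo H K 1997 \emph{Phys. Rev.} A \textbf{56} 1154
\bibitem{RB} Rabin T and Ben-Or M 1989 \emph{Proc. 21st ACM Symp. on Theory of Computing} 73--85
\bibitem{CDN} Cramer R, Damg{\aa}rd I and Nielsen J B 2015 \emph{Secure Multiparty Computation and Secret Sharing} (Cambridge University Press)
\bibitem{Unruh} Unruh D 2010 Universally composable quantum multi-party computation \emph{Proc. EUROCRYPT 2010}
\bibitem{YW} Yang Y G and Wen Q Y 2009 \emph{J. Phys. A: Math. Theor.} \textbf{42} 055305
\bibitem{LWC} Liu W, Wang Y B and Cui W 2012 \emph{Commun. Theor. Phys.} \textbf{57} 583
\bibitem{LLZC} Liu W J, Liu C, Zheng Y and Chen Z F 2014 arXiv:1405.6455
\bibitem{HW} Hou M and Wu Y 2024 \emph{Mathematics} \textbf{12} 3541
\bibitem{Ji} Ji Z X, Fan P R, Zhang H G and Wang H Z 2019 arXiv:1911.12947
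\bibitem{Hung} Hung S M, Hwang S L, Hwang T and Kao S H 2016 arXiv:1607.07119
\bibitem{KN} Kawachi A and Nishimura H 2021 \emph{Proc. 2nd Conf. on Information-Theoretic Cryptography} (arXiv:2105.07120)
\bibitem{Nishimura} Nishimura H 2026 arXiv:2610.23090
\bibitem{DPP} Data D, Prabhakaran V M and Prabhakaran M M 2015 arXiv:1512.07735
\bibitem{DLN} Damg{\aa}rd I, Larsen K G and Nielsen J B 2019 Communication lower bounds for statistically secure MPC, with or without preprocessing \emph{Proc. CRYPTO 2019}
\bibitem{HPY} Hoover A, Persiano G and Yeo K 2026 arXiv:2611.04052
\bibitem{PR} Portmann C and Renner R 2022 \emph{Rev. Mod. Phys.} \textbf{94} 025008
\bibitem{Gottesman} Gottesman D 2000 \emph{Phys. Rev.} A \textbf{61} 042311
\bibitem{Cascudo} Cascudo I, Damg{\aa}rd I, David B, Giacomelli I, Nielsen J B and Trifiletti R 2015 Additively homomorphic UC commitments with optimal amortized overhead \emph{Proc. PKC 2015}
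\bibitem{FS} Fehr S and Schaffner C 2008 Randomness extraction via $\delta$-biased masking in the presence of a quantum attacker \emph{Proc. TCC 2008}
\bibitem{BF} Bouman N J and Fehr S 2010 Sampling in a quantum population, and applications \emph{Proc. CRYPTO 2010}
\bibitem{TL} Tomamichel M and Leverrier A 2017 \emph{Quantum} \textbf{1} 14
\bibitem{Renner} Renner R 2005 \emph{Security of Quantum Key Distribution} PhD thesis, ETH Zurich (arXiv:quant-ph/0512258)
\bibitem{Wilde} Wilde M M 2017 \emph{Quantum Information Theory} 2nd edn (Cambridge University Press)
\bibitem{CKL} Canetti R, Kushilevitz E and Lindell Y 2003 On the limitations of universally composable two-party computation without set-up assumptions \emph{Proc. EUROCRYPT 2003}
\bibitem{BCS} Buhrman H, Christandl M and Schaffner C 2012 \emph{Phys. Rev. Lett.} \textbf{109} 160501
\bibitem{Winter} Winter A 2016 \emph{Commun. Math. Phys.} \textbf{347} 291
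\bibitem{Coles} Coles P J 2012 \emph{Phys. Rev.} A \textbf{85} 042103
\end{thebibliography}
\end{document}
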